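\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calX}{{\mathcal X}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Effective divisors with many indistinguishable points]{Effective divisors on moduli spaces of curves with many indistinguishable points}
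\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effective cone of the moduli space of stable curves of genus $g$ with $k$ distinguished points and any number of large groups of indistinguishable points, up to an explicit error that tends to zero as the groups grow. It is generated by boundary divisors, theta classes and pull-backs from $\Mbar_{g,k+1}$. For rational curves with three or four distinguished points the boundary suffices, so that tropical and algebraic positivity agree in the limit.
\end{abstract}

\maketitle

\section{Introduction}

The tropical moduli space $\mathcal M_{0,n}$ is a fan with one cone for each boundary stratum of $\Mbar_{0,n}$, and balanced weights on its cones are the same as cycle classes on $\Mbar_{0,n}$ (see \cite{GM}, \cite{Ka}). M.~Kerber and H.~Markwig \cite{KM} multiplied Psi-classes on this fan and recovered the algebraic intersection numbers. One would like the fan to govern positivity as well. For divisors this is Fulton's question: is every effective divisor equivalent to a non-negative combination of boundary divisors? Dually, is every non-negative balanced weighting of the rays a movable curve class?

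S.~Keel and J.~McKernan \cite{KMc} proved this for $S_n$-invariant divisors; see also \cite{Ru2}. In general the answer is no \cite{Ve}, and the effective cone is not even polyhedral (\cite{CLTU}, \cite{Br}; for higher genus see \cite{Mu}). Tropical divisors with non-negative weights, known as F-nef divisors, behave no better. They need not be effective sums of boundary divisors \cite{Pi}, and V.~Alexeev \cite{Al} has recently shown that they need not be nef.

In this article we show that these complications disappear in the limit of many indistinguishable points, and we find the limiting cone in every genus. Keep $k$ marked points distinguished and divide the others into groups of size at least $N$. Up to a relative error $O(N^{-1/2})$, every effective divisor that is symmetric in each group is a non-negative combination of boundary divisors, theta classes and pull-backs of effective divisors from $\Mbar_{g,k+1}$ (theorem \ref{thm-main}). The bound does not depend on the number of groups, and for infinite groups the description is exact (corollary \ref{cor-infinite}). For $g=0$ and $k\in\{3,4\}$ this answers Fulton's question affirmatively in the limit, for effective and for F-nef divisors. The error term cannot be omitted for any finite $N$ (example \ref{ex-det}).

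The result is an analogue of the Fekete--Szeg\H{o} theorem \cite{Rum} in the sharp form due to A.~Smith \cite{Sm}, where the inequalities coming from polynomials in one variable turn out to be the only ones. Multisections of blown-up surfaces were used to produce movable curves in \cite{CHS}. We also borrow from S.~Zhang's arithmetic Nakai--Moishezon criterion (\cite{Zh}, see also \cite{CM}) and from P.~Vojta's way of bounding negative curves by adjunction \cite{Vo}.

In section 2 we fix notation and show that the boundary coefficients of an effective divisor vary slowly. In section 3 we regard the universal curve as an arithmetic surface and construct movable classes as products of nef divisors on it. The main theorem follows by duality in section 4. Three lemmas on field extensions are proved in the appendix.

\section{Preliminaries}

We work over $\mathbb C$ and fix $g,k$ with $2g-2+k>0$. Moduli spaces are stacks, and classes have real coefficients. A curve class is \emph{movable} if it is non-negative on all effective divisors. By \cite{BDPP}, the movable classes form the closed cone spanned by covering families of curves. A divisor on $\Mbar_{0,n}$ is \emph{F-nef} if it is non-negative on all one-dimensional boundary strata, the \emph{F-curves}.

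Let $M=\Mbar_{g,k}$ and let $\pi:U=\Mbar_{g,k+1}\to M$ be the universal curve, with sections $\sigma_1,\dots,\sigma_k$ and dualizing class $\omega$. Put $\psi=\omega+\sum\sigma_h$ and $\xi=\psi/(2g-2+k)$. By $\deg$ we denote the degree on a fibre.

Let $L$ be a set of $n\ge2$ further labels, divided into \emph{colours} $L_1,\dots,L_r$ of sizes $N_a\ge N$. Let $G=\prod S_{N_a}$ act on $X=\Mbar_{g,k+n}$. For $i\in L$, let $\rho_i:X\to U$ forget the other labels in $L$, and let $\ell_i$ be the class of a fibre of the map forgetting $i$. For $S\subset L$ put $p_a(S)=|S\cap L_a|/N_a$.

\begin{notation}
A \emph{type} is a pair $\tau=(q,I)$ with $0\le q\le g$ and $I\subset[k]$. We write $\delta_{\tau,S}$ for the divisor of curves with a separating node that has genus $q$ and the marks $I\cup S$ on one side, the \emph{$\tau$-side}. We call $\tau$ a \emph{tail type} if $q=0$ and $|I|\le1$, and \emph{stable} if it describes a boundary divisor of $M$. We use only the tail types and one type from each complementary pair of stable types. Every separating boundary divisor of $X$ then has a unique name, with one exception: if $k=0$ and $\tau=(g/2,\emptyset)$, then $\delta_{\tau,S}=\delta_{\tau,L\setminus S}$. Sums over divisors count it once.

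We call $(\tau,S)$ \emph{large} unless $\tau$ is a tail type and $|I|+|S|\le2$, and denote by $\delta$ the sum of all large divisors. We abbreviate $\delta_S=\delta_{(0,\emptyset),S}$ and put $D_{ij}=\sum_{S\ni i,j}\delta_S$.
\end{notation}

We will use the standard formulas
\begin{equation}\label{eq-pull}
\psi_i=\rho_i^*\psi+\sum_{S\ni i}\delta_S,\qquad
\rho_i^*\sigma_h=\sum_{S\ni i}\delta_{(0,\{h\}),S}.
\end{equation}

\begin{lemma}\label{lem-span}
Every divisor class on $X$ can be written as
\begin{equation}\label{eq-E}
E=\sum_{i\in L}\rho_i^*E_i+\sum_{i<j}t_{ij}D_{ij}-\sum_{\rm large}m(\tau,S)\,\delta_{\tau,S}
\end{equation}
with $E_i\in N^1(U)$. If $g=0$, one can take all $t_{ij}=0$.
\end{lemma}

\begin{proof}
By \cite{AC} and (\ref{eq-pull}), $N^1(X)$ is spanned by the spaces $\rho_i^*N^1(U)$ and the separating boundary divisors. Those that are not large differ from some $D_{ij}$ or $\rho_i^*\sigma_h$ by large ones. If $g=0$, Keel's relation \cite{Ke} for the marks $i,j,1,2$ expresses $\delta_{\{i,j\}}$ through boundary divisors not of this form.
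\end{proof}

For $G$-invariant $E$ we choose (\ref{eq-E}) to be $G$-invariant, with $t_{ij}=0$ if $g=0$. For $g\ge1$ the $t_{ij}$ are determined by $E$, being the coefficients of the diagonals on the $n$-th power of a general curve. We set $m(\tau,S)=0$ if $(\tau,S)$ is not large, and measure $E$ by
$$e_i=E\cdot\ell_i+\sum_{j\ne i}|t_{ij}|,\qquad \|E\|=\sum_{i\in L}e_i .$$

\begin{definition}
Let $\varpi:\calX\to X$ be the universal curve. A \emph{theta class} is a class $-\varpi_*(D^2)$ with $D\in N^1(\calX)$ and $\deg D=0$. Let $\calK\subset N^1(X)$ be the closed convex cone generated by the boundary divisors, the theta classes, and the pull-backs of effective divisors under the maps $\rho_i$.
\end{definition}

Up to scaling and boundary terms, rational theta classes are pull-backs of the theta divisor under Abel--Jacobi maps (see \cite{Ha}). By the Hodge index theorem they are non-negative on curves meeting the interior of $X$. Hence $\calK$ consists of pseudoeffective classes.

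Let $\Gamma_{\tau,S}\subset\calX$ be the divisor swept out by the $\tau$-sides over $\delta_{\tau,S}$. Then $\varpi_*(\Gamma_{\tau,S}^2)=-\delta_{\tau,S}$, while products of components lying over different divisors push forward to zero. If $g=0$, a class of degree zero is a combination of the $\Gamma_{\tau,S}$ and a pull-back. So in this case theta classes are non-negative combinations of boundary divisors.

\begin{definition}
A $G$-invariant divisor $E$ on $X$ is \emph{admissible} if it is effective and has no boundary component, or if $g=0$, $k\le8$ and $E$ is F-nef.
\end{definition}

For $S\subset L$, let $\tilde S$ be the random subset of $L$ that contains each $i\in L_a$ independently with probability $p_a(S)$.

\begin{lemma}\label{lem-lip}
If $E$ is admissible, then for all $\tau$ and $S$
$$\big|\EE\,m(\tau,\tilde S)-m(\tau,S)\big|\le\frac{\|E\|}{2\sqrt N}.$$
\end{lemma}

\begin{proof}
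Let $c_i$ be the degree of $E_i$ on the $\tau$-side if $\tau$ is stable, and $c_i=0$ otherwise. We claim that
\begin{equation}\label{eq-lip}
|m(\tau,S\cup\{i\})-m(\tau,S)+c_i|\le e_i\qquad\text{for } i\notin S.
\end{equation}
This is clear if $(\tau,S\cup\{i\})$ is not large. Otherwise, take a general curve of type $(\tau,S)$ without the mark $i$, and let $i$ move on either of its components. This gives curves $\ell$ (on the $\tau$-side) and $\ell'$ with $\ell+\ell'=\ell_i$. Each of them covers a boundary divisor, and for $g=0$ each degenerates to a union of F-curves. Hence $0\le E\cdot\ell\le E\cdot\ell_i$. On the other hand,
$$E\cdot\ell=c_i+\sum_jt_{ij}\,D_{ij}\cdot\ell+m(\tau,S\cup\{i\})-m(\tau,S),$$
and $D_{ij}\cdot\ell\in\{0,1\}$. This proves (\ref{eq-lip}).

Now $m(\tau,S)$ depends only on the numbers $|S\cap L_a|$. The variable $|\tilde S\cap L_a|$ has mean $|S\cap L_a|$ and standard deviation at most $\sqrt{N_a}/2$. So the linear terms $c_i$ cancel in the expectation, and the rest is at most $\sum_a\sum_{i\in L_a}e_i/(2\sqrt{N_a})$.
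\end{proof}

\section{Movable classes as products of nef divisors}

Fix a movable class $\beta$ on $M$, and let $\beta'$ be the sum of $\beta$ and the class of a line on $M\times\PP^2$. Let $K$ be a finite extension of the function field of $M\times\PP^2$, and let $T$ be the normalization of the coarse space in $K$. We take $K$ so large that the map $T\to M$ comes from a family of stable curves, and call its generic fibre $C$.

A \emph{place} of $K$ is a prime divisor $v\subset T$. Its \emph{weight} $\wt(v)\ge0$ is the degree of its push-forward on $\beta'$, divided by the degree of $T$ over $M\times\PP^2$. The weight extends linearly to divisor classes. General members of high multiples of an ample class are places of arbitrarily large weight; this is the purpose of the factor $\PP^2$.

Let $T^\circ\subset T$ be a smooth open set with complement of codimension at least two, which we shrink freely. A \emph{model} $f:\calS\to T^\circ$ is the stable family, or its blow-up in rational points of smooth fibres over finitely many distinct places. The fibre over a place has at most one node, and all divisors on $\calS$ are $\mathbb Q$-Cartier. We put
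$$D\cdot D'=\wt f_*(DD').$$
This number does not change when $K$ is extended. For classes coming from $U$ it equals $\beta\cdot\pi_*(DD')$. The pull-back $F$ of the hyperplane class of $\PP^2$ satisfies $F\cdot D=\deg D$. A class $y$ is \emph{nef} if it has non-negative degree on all components of fibres and $y\cdot Z\ge0$ for all horizontal prime divisors $Z$.

\begin{lemma}\label{lem-surface}
{\rm(a)} If $\deg D=0$, then $D^2\le0$.

{\rm(b)} For a horizontal prime divisor $Z$, the number $Z^2+\omega_\calS\cdot Z$ is at least the total weight of the places that ramify in $K(Z)$.
\end{lemma}

\begin{proof}
(a) Extend $D$ to a flat projective family over a smooth birational model of $T$. By the Hodge index theorem, $-f_*(D^2)$ is non-negative on curves through a general point. So it is pseudoeffective \cite{BDPP}, and its weight is non-negative.

(b) Resolve the $A$-singularities at the nodes. The dualizing class pulls back, and the strict transform satisfies $\tilde Z^2\le Z^2$. By adjunction, $f_*(\tilde Z(\tilde Z+\omega_\calS))$ is the class of the discriminant of $\tilde Z\to T^\circ$.
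\end{proof}

Let $P$ be the $n$-th fibre power of $\calS$ over $T^\circ$. Marking the $n$ coordinates and stabilizing gives a dominant map $\varphi$ from $P$ to $X$, defined outside codimension two. Given classes $y_1,\dots,y_n$ of degree one on $\calS$, we pull back $y_i$ from the $i$-th factor and define a curve class $\langle y_1,\dots,y_n\rangle$ on $X$ by
$$\langle y_1,\dots,y_n\rangle\cdot E=\wt f_*(\varphi^*E\cdot y_1\cdots y_n).$$

\begin{proposition}\label{prop-product}
If all $y_i$ are nef and $y_i^2>0$, then $\langle y_1,\dots,y_n\rangle$ is movable. If $g=0$ and $k\le8$, it is also non-negative on all F-nef divisors.
\end{proposition}

\begin{proof}
A relatively ample class becomes nef after adding a multiple of $F$. By continuity, we may therefore assume that the $y_i$ are rational and relatively ample.

For a torsion-free sheaf $V$ on $T^\circ$, let $\mu_{\min}(V)$ be the least slope of a torsion-free quotient, degrees being measured by $\wt c_1$. It is additive under tensor products, by theorem 4.2 of \cite{GKP} applied on a resolution of $T$.

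Let $y$ be a multiple of $y_i$ which is a line bundle, and put $V_l=f_*\calO(ly)$. We claim that $\mu_{\min}(V_l)$ is bounded below as $l\to\infty$. By Riemann--Roch, $V_l$ has degree $l^2y^2/2+O(l)$, which is positive for some $l=l_0$. Let $W\subset V_{l_0}$ have minimal rank among the subsheaves of positive degree. Then $\mu_{\min}(W)\ge0$. Let $Z$ be the closure of the base scheme of $W$ on $C$, and put $V_l'=f_*(\calO(ly)|_Z)$. For large $l$, the map $V_l\to V_l'$ is onto, and $W\otimes V_{l-l_0}$ maps generically onto its kernel. Hence
$$\mu_{\min}(V_l)\ge\min\{\mu_{\min}(V_{l-l_0}),\mu_{\min}(V_l')\}.$$
After extending $K$, the sheaf $\calO_Z$ is filtered by line bundles on sections $z$. Then $V_l'$ is filtered by line bundles of degrees $l\,y\cdot z+O(1)$, and $y\cdot z\ge0$. So $\mu_{\min}(V_l')$ is bounded below, and the claim follows.

Now let $E$ be an effective Weil divisor on $P$, of degree $d_i$ in the $i$-th variable, and let $\Lambda=f_*(E\cdot y_1\cdots y_n)$. Take $l$ large and divisible. Let $\Pi\to T^\circ$ be the product of the relative linear systems $|ly_i|$, with hyperplane classes $h_i$. These systems are free, so the equations $s_i(x_i)=0$ cut out an effective cycle of class $E\cdot\prod(ly_i+h_i)$ in $P\times_{T^\circ}\Pi$. Its push-forward to $\Pi$ is an effective divisor of class $l^n\Lambda+l^{n-1}\sum d_ih_i$. Its equation is a non-zero map
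$$\bigotimes_i\Sym^{l^{n-1}d_i}f_*\calO(ly_i)\longrightarrow\calO(l^n\Lambda).$$
By the claim, $l^n\wt\Lambda\ge-O(l^{n-1})$. Thus $\wt\Lambda\ge0$, which proves the first assertion.

We prove the second by induction on $n$. For $n=0$ it holds because F-nef divisors on $\Mbar_{0,k}$ are nef for $k\le8$ (\cite{KMc}, \cite{FM}). Let $E$ be F-nef and let $\varpi$ forget the last point. Adding a small ample class, we may assume that $d=E\cdot\ell_n>0$. The preimage of an F-curve under $\varpi$ is a union of strata isomorphic to $\Mbar_{0,5}$ or $\PP^1\times\PP^1$, and $E$ is nef on these. So $\varpi_*(E^2)$ is F-nef.

Give the prime divisors of the $(n-1)$-st fibre power the weights obtained by intersecting with $y_1\cdots y_{n-1}$. We have just seen that they are non-negative. Over this base, consider a family of rational nodal curves that dominates, in codimension one, the pull-backs of $\calS$ and of the universal curve. On it we have $y_n^2>0$, and $E^2\ge0$ by induction. The class $E-dy_n$ is vertical, so its square is not positive. Hence
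$$2d\,\langle y_1,\dots,y_n\rangle\cdot E=2d\,E\cdot y_n\ge E^2+d^2y_n^2\ge0.\qedhere$$
\end{proof}

Put $B=\omega+4\xi-2\pi^*\pi_*(\xi^2)$. We fix an ample class $A$ on $U$ such that $A-\psi$, $A+\omega$ and $A-\psi-B$ are ample. It depends only on $g$ and $k$.

\begin{proposition}\label{prop-resample}
Let $\gamma$ be a $G$-invariant curve class that is non-negative on $\calK$. Put $\gamma_{\tau,S}=\gamma\cdot\delta_{\tau,S}$ and, for $i\in L_a$,
$$\varepsilon_a=\frac1N\,\gamma\cdot\Big(\rho_i^*A+\sum_{S\ni i,\ |S|\ge3}\delta_S\Big).$$
Then there is a movable class $\tilde\gamma$, non-negative on all admissible divisors, with the following properties for distinct $i\in L_a$ and $j\in L_b$:
\begin{enumerate}
\item[(a)] $\tilde\gamma\cdot\rho_i^*u=\gamma\cdot\rho_i^*u+\varepsilon_a\deg u$ for all $u\in N^1(U)$.
\item[(b)] $(\tilde\gamma-\gamma)\cdot D_{ij}-\varepsilon_a-\varepsilon_b$ is zero if $a\ne b$, and at most $\gamma\cdot\rho_i^*A/N$ in absolute value if $a=b$.
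\item[(c)] $\tilde\gamma\cdot\sum_{\rm large}m(\tau,S)\delta_{\tau,S}=\sum_{\rm large}\gamma_{\tau,S}\,\EE\,m(\tau,\tilde S)$ for all coefficients $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
By lemma \ref{lem-span}, these conditions bound $\tilde\gamma$, so we may pass to limits. In particular, we may assume that $\gamma$ is positive on all boundary divisors and that $\varepsilon_a>0$. The image $\beta$ of $\gamma$ on $M$ is movable. We first write down the intersection numbers that the classes $y_i$ ought to have, and then realize them on a model.

\smallskip\noindent\emph{Step 1: the required numbers.}
Give $N^1(\calX)\oplus\RR F$ the symmetric form defined by $D\cdot D'=\gamma\cdot\varpi_*(DD')$, $F\cdot D=\deg D$ and $F^2=0$. Since $\gamma$ is non-negative on theta classes, it is negative semidefinite on classes of degree zero. Let $x_i$ be the sum of the $i$-th section and all $\Gamma_{\tau,S}$ of tail type with $i\in S$. It is orthogonal to all $\Gamma_{\tau,S}$ of tail type, and by (\ref{eq-pull})
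$$x_i\cdot u=\gamma\cdot\rho_i^*u,\qquad x_i^2=-\gamma\cdot\rho_i^*\omega,\qquad x_i\cdot x_j=\sum_{{\rm tails},\ S\ni i,j}\gamma_{\tau,S}$$
for $u\in N^1(U)$ and $i\ne j$. Put
$$z_a=\frac1{N_a}\sum_{i\in L_a}x_i+\varepsilon_aF,\qquad
Y_{ab}=z_a\cdot z_b-\sum_{\rm large\ tails}\gamma_{\tau,S}\,p_a(S)p_b(S).$$
Thus $Y_{aa}-2\varepsilon_a$ is an average over pairs $(i,j)\in L_a^2$. A pair with $i\ne j$ contributes $\gamma\cdot\delta_{\{i,j\}}\ge0$. A pair with $i=j$ contributes at least $-N\varepsilon_a$, by (\ref{eq-pull}) and the choice of $A$. Hence $Y_{aa}\ge\varepsilon_a>0$.

The subspace $N^1(U)\oplus\RR F$ contains the hyperbolic plane spanned by $\xi$ and $F$, whose orthogonal complement is semidefinite. So $z_a$ has an orthogonal projection $u_a$ to this subspace. It has degree one and satisfies
\begin{equation}\label{eq-u}
u_a\cdot u=\gamma\cdot\rho_i^*u+\varepsilon_a\deg u\qquad(u\in N^1(U),\ i\in L_a).
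\end{equation}
For stable $\tau$, let $\bar p_a(\tau)$ be the degree of $u_a$ on the $\tau$-side. By (\ref{eq-u}), it is the mean of the $p_a(S)$ with weights $\gamma_{\tau,S}$. (For a divisor with two names we give each name half the weight, here and in step 4. Then $\bar p_a=1/2$.) Writing $\Gamma'_{\tau,S}$ for the opposite side, put
$$v_a=-\frac12\sum_{\rm stable}(p_a(S)-\bar p_a(\tau))(\Gamma_{\tau,S}-\Gamma'_{\tau,S}),\qquad w_a=z_a-u_a-v_a.$$
Both classes are orthogonal to $N^1(U)\oplus\RR F$, and $w_a$ is orthogonal to all $\Gamma_{\tau,S}$ and $\Gamma'_{\tau,S}$. The matrix $Q_{ab}=-w_a\cdot w_b$ is positive semidefinite, and it vanishes if $g=0$. We obtain
\begin{equation}\label{eq-Y}
Y_{ab}=u_a\cdot u_b-Q_{ab}-\sum_{\rm stable}\gamma_{\tau,S}(p_a-\bar p_a)(p_b-\bar p_b)-\sum_{\rm large\ tails}\gamma_{\tau,S}\,p_ap_b .
\end{equation}

\smallskip\noindent\emph{Step 2: the classes $u_a$.}
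Regard the $u_a$ as classes on the stable model over $K$. They have the same intersection numbers there. A horizontal prime divisor $Z$ pushes forward to an effective class on $U\times\PP^2$, so $u_a\cdot Z\ge0$ by (\ref{eq-u}) and the projection formula. We enlarge $K$ so that the components of all reducible fibres are defined over the residue fields. By lemma \ref{app-point}, we may also assume that there is a further section $\sigma_0$ with $u_a\cdot\sigma_0\ge\gamma\cdot\delta$ for all $a$.

\smallskip\noindent\emph{Step 3: the matrix $Q$.}
Write $Q$ as a sum of matrices of the form $(c_ac_b)$. For the first of these, choose $K'$ and $w$ as in lemma \ref{app-point}, and replace $u_a$ by $u_a+c_aw$. Its square is at least $Y_{aa}$. Suppose it is negative on a horizontal prime divisor $Z$. Then $Z$ is not pulled back from $K$, because $w$ is orthogonal to such divisors. Lemma \ref{app-bound} bounds $\deg Z$ and $\psi\cdot Z$ independently of the place at which $K'$ is totally ramified. This contradicts lemma \ref{app-descent} if that place has large enough weight.

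We repeat this for each summand and call the resulting field $K$ again. We get classes $u_a'$ that are non-negative on horizontal divisors and satisfy $u_a'\cdot u_b'=u_a\cdot u_b-Q_{ab}$. They agree with $u_a$ on $N^1(U)$, on $\sigma_0$ and on all components of fibres.

\smallskip\noindent\emph{Step 4: the boundary terms.}
Fix $\eta>0$. Choose, in this order, a general place $v_1$ of large weight, a large integer $R$, and a general place $v_0$ of large weight. Let $\Sigma$ be the finite set of places with reducible fibre. By weak approximation, there is a monic polynomial that reduces to $(x-1)\cdots(x-R)$ at $\Sigma\cup\{v_1\}$ and is Eisenstein at $v_0$. It defines an extension $K'$ of degree $R$ in which $\Sigma\cup\{v_1\}$ splits completely and $v_0$ is totally ramified.

Let $v\in\Sigma$ have a node of type $\tau$ and thickness $e$. The sum of the numbers $e\wt(v)$ for fixed $\tau$ is $\sum_S\gamma_{\tau,S}$. Assign a set $S$ to each of the $R$ places over $v$, with frequencies proportional to $\gamma_{\tau,S}$ up to $O(1/R)$. At such a place, subtract from $u_a'$ the $\tau$-side with coefficient $e(p_a(S)-\bar p_a(\tau))$.

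Next, for each large $(\tau,S)$ of tail type, reserve $\lfloor R\gamma_{\tau,S}/\wt(v_1)\rfloor$ of the places over $v_1$. At each of them, blow up the point of $\sigma_h$ if $\tau=(0,\{h\})$, and the point of $\sigma_0$ if $\tau=(0,\emptyset)$. Subtract $p_a(S)$ times the exceptional divisor. Finally add $\eta F$, and call the result $y_a$.

At a place assigned to $(\tau,S)$, the class $y_a$ has degrees $p_a(S)$ and $1-p_a(S)$ on the two components. By (\ref{eq-Y}),
\begin{equation}\label{eq-y}
y_a\cdot y_b=Y_{ab}+2\eta+O(1/R),\qquad y_a\cdot u=u_a\cdot u+\eta\deg u+O(1/R).
\end{equation}

We claim that $y_a$ is nef. On the strict transforms of $\sigma_0,\dots,\sigma_k$ it is at least $\eta-O(1/R)$, by the choice of $\sigma_0$, (\ref{eq-pull}) and (\ref{eq-u}). Let $Z$ be any other horizontal prime divisor, and suppose $y_a\cdot Z<0$. Lemma \ref{app-bound} bounds $\deg Z$ and the products of $Z$ with the pull-backs of $\psi,\sigma_0,\dots,\sigma_k$. The bound is independent of $v_1$, $R$ and $v_0$, once $R$ is large compared with $\wt(v_1)$. By lemma \ref{app-descent}, $Z$ is the strict transform of the pull-back of a divisor $Z_0$ over $K$. As $Z_0\cdot\sigma_h<\wt(v_1)$, the divisor $Z_0$ misses all $\sigma_h$ over $v_1$. So $Z$ misses the exceptional divisors, and
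$$y_a\cdot Z=u_a'\cdot Z_0+(\eta+O(1/R))\deg Z>0,$$
a contradiction.

\smallskip\noindent\emph{Step 5: the class $\tilde\gamma$.}
Apply proposition \ref{prop-product}, using $y_a$ for every label in $L_a$. Let $\tilde\gamma$ be the limit of the resulting classes as $R\to\infty$ and $\eta\to0$. Property (a) follows from (\ref{eq-u}) and (\ref{eq-y}).

Over a place assigned to $(\tau,S)$, the fibre of $P$ has one component for each set $S'$ of labels lying on the $\tau$-side. The degree of $y_1\cdots y_n$ on it is the probability that $\tilde S=S'$. The pull-back of a large $\delta_{\tau,S'}$ is the sum of these components, counted with the thickness of the node. This gives (c).

In the same way, $\varphi^*D_{ij}$ consists of the diagonal and the components with $\tau=(0,\emptyset)$ and $i,j\in S'$. Hence
$$\tilde\gamma\cdot D_{ij}=Y_{ab}+\sum_{|S|\ge3}(\gamma\cdot\delta_S)\,p_a(S)p_b(S).$$
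This is $\varepsilon_a+\varepsilon_b$ plus an average over $L_a\times L_b$. Pairs of distinct labels contribute $\gamma\cdot D_{ij}$, and pairs of equal labels contribute a number between $-\gamma\cdot\rho_i^*\psi$ and $-\gamma\cdot\rho_i^*\omega$. For $a=b$, the inequality $(x_i+x_j-2\xi)^2\le0$ gives
$$0\le\gamma\cdot D_{ij}\le x_i\cdot x_j\le\gamma\cdot\rho_i^*B.$$
So (b) follows from the choice of $A$.
\end{proof}

\section{The effective cone}

Recall that $\calK$ consists of pseudoeffective classes and contains all boundary divisors. Our main result is a converse.

\begin{theorem}\label{thm-main}
Let $E$ be a $G$-invariant effective divisor on $\Mbar_{g,k+n}$ without boundary components, and assume that all colours have at least $N$ elements. Then the class
$$E+\frac1N\sum_{i\in L}e_i\,\rho_i^*A+\frac{2\|E\|}{\sqrt N}\,\delta$$
lies in the closed cone $\calK$ generated by boundary divisors, theta classes and pull-backs of effective divisors from $\Mbar_{g,k+1}$. If $g=0$ and $k\le8$, the same holds for every $G$-invariant F-nef divisor $E$.
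\end{theorem}

\begin{proof}
We must show that this class is non-negative on every $\gamma$ in the dual cone of $\calK$. By averaging, we may assume that $\gamma$ is $G$-invariant. Take $\tilde\gamma$ from proposition \ref{prop-resample} and evaluate it on (\ref{eq-E}). Since $E\cdot\ell_i=\deg E_i+\sum_jt_{ij}$, lemma \ref{lem-lip} gives
$$0\le\tilde\gamma\cdot E\le\gamma\cdot E+\sum_a\sum_{i\in L_a}\varepsilon_a\,E\cdot\ell_i+\frac1N\sum_{i\ne j}|t_{ij}|\,\gamma\cdot\rho_i^*A+\frac{\|E\|}{2\sqrt N}\,\gamma\cdot\delta .$$
Now use $E\cdot\ell_i\ge0$ and $N\varepsilon_a\le\gamma\cdot(\rho_i^*A+\delta)$.
\end{proof}

The effective cones of $\Mbar_{0,4}$ and $\Mbar_{0,5}$ are generated by boundary divisors. So for $g=0$ and $k\in\{3,4\}$, the cone $\calK$ is generated by boundary divisors alone. Its dual consists of the non-negative balanced weightings of the rays of $\mathcal M_{0,k+n}$, which we call \emph{tropical curves}.

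\begin{corollary}\label{cor-tropical}
Let $g=0$ and $k\in\{3,4\}$.
\begin{enumerate}
\item[(a)] Every admissible divisor $E$ is equivalent to a combination of boundary divisors in which the $\delta_{\{i,j\}}$ have non-negative coefficients and all other coefficients are at least $-c\|E\|/\sqrt N$. Here $c$ is an absolute constant.
\item[(b)] For every $G$-invariant tropical curve $\gamma$, the class $\gamma+\varepsilon\sum_i\ell_i$ is movable, where $\varepsilon=\max_i\gamma\cdot\rho_i^*A/N+2\gamma\cdot\delta/\sqrt N$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), note that $\rho_i^*A$ is a combination of boundary divisors other than the $\delta_{\{i,j\}}$, with bounded coefficients. The class in (b) is non-negative on the boundary. As it is invariant, it remains to test it on admissible divisors. This follows from the theorem, since $\|E\|=E\cdot\sum\ell_i$.
\end{proof}

For infinitely many points the error disappears. Let $X_N$ denote the space $X$ with $r$ colours of size exactly $N$.

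\begin{corollary}\label{cor-infinite}
Let $\gamma_N$, $N\ge2$, be invariant curve classes on the spaces $X_N$ that are compatible with the forgetful maps. Then all $\gamma_N$ are movable if and only if all $\gamma_N$ are non-negative on $\calK$. For $g=0$ and $k\in\{3,4\}$, they are all movable if and only if they are all tropical curves.
\end{corollary}

\begin{proof}
Only the sufficiency needs proof. Fix $N_0$, and subdivide the colours of $X_{N_0N}$ into $rN_0$ colours of size $N$. Keeping one point of each new colour gives a map to $X_{N_0}$. Apply proposition \ref{prop-resample} to $\gamma=\gamma_{N_0N}$. For $S$ uniformly distributed in a $G$-orbit, the sets $S$ and $\tilde S$ induce the same distribution on the points kept. So by (a), (b) and (c), the image of $\tilde\gamma$ is $\gamma_{N_0}+\sum\varepsilon_a\ell_a$, and this class is movable.

It remains to show that $\varepsilon_a\to0$ as $N\to\infty$. By (\ref{eq-pull}),
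$$N\varepsilon_a=\gamma\cdot\rho_i^*(A-\psi)+\gamma\cdot\psi_i-\sum_j\gamma\cdot\delta_{\{i,j\}}.$$
The first term is constant. Add the points one at a time, running cyclically through the original colours. The numbers $\gamma\cdot\delta_{\{i,j\}}$ are non-negative and non-increasing, so they converge to limits that depend only on the original colours of $i$ and $j$. Adding the point $j$ increases $\gamma\cdot\psi_i$ by the current value of $\gamma\cdot\delta_{\{i,j\}}$. Hence the last two terms cancel up to $o(N)$.
\end{proof}

\begin{remark}
The cone $\calK$ is explicit whenever the effective cone of $\Mbar_{g,k+1}$ is known. For $(g,k)=(0,5)$ it is generated by the boundary and the Keel--Vermeire divisors \cite{HT}. For $(1,1)$ it is generated by the boundary and the theta classes. For $(2,0)$ one has to add the Weierstrass divisor \cite{Ru1}.
\end{remark}

\begin{example}[Multiplicities along diagonals]
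Let $(g,k)=(0,3)$, so that $X$ is a blow-up of $(\PP^1)^n$. Let $E$ be the strict transform of a $G$-invariant hypersurface without boundary components, of degree $d_a$ in each variable of colour $a$. Let $m(S)$ be its multiplicity along the diagonal belonging to $S$. If $E$ is equivalent to $\sum c_\Delta\Delta$, then the coefficient of $\delta_S$ is $\sum_{\{i,j\}\subset S}c_{\{i,j\}}-m(S)$. Apply this to the class in theorem \ref{thm-main}, whose degrees are $d_a(1+O(1/N))$. Using $2p_ap_b\le p_a^2+p_b^2$, we find
$$m(S)\le\frac12\sum_aN_ad_a\,p_a(S)^2+O\big(\|E\|/\sqrt N\big),\qquad\|E\|=\sum_aN_ad_a.$$
Thus, asymptotically, no hypersurface is more singular along the diagonals than a product of powers of the discriminants of the colours.
\end{example}

\begin{example}[An error term is needed]\label{ex-det}
In the same setting, take $N+1$ colours of size $N\ge2$. They define $N+1$ binary forms of degree $N$. Let $E$ be given by the determinant of their coefficients; for $N=2$ this is a Keel--Vermeire divisor. It has degree one in each variable. It vanishes when the forms have a common root, so $m(S)\ge1$ if $S$ contains one point of each colour. An invariant non-negative boundary representation would satisfy $\sum_jc_{\{i,j\}}\le1$, and therefore
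$$m(S)\le\sum_{\{i,j\}\subset S}c_{\{i,j\}}\le\frac{N+1}{2N}<1.$$
Hence $E\notin\calK$.
\end{example}

\begin{remark}
We do not know whether the exponent $1/2$ in theorem \ref{thm-main} is optimal. The theorem does not determine the effective cone for finite $N$, and it does not decide whether every F-nef divisor is pseudoeffective.
\end{remark}

\appendix

\section{Lemmas needed for the proof of proposition \ref{prop-resample}}

We use the notation from the beginning of section 3.

\begin{lemma}\label{app-bound}
Let $y$ be a class of degree one on a model $\calS$ with $y^2>0$. Let $Z\ne\sigma_1,\dots,\sigma_k$ be a horizontal prime divisor with $y\cdot Z<0$, and let $\deg D\ge0$. Then $\deg Z$ and $D\cdot Z$ are bounded above. The bound depends only on a positive lower bound for $y^2$ and on bounds for the degrees and intersection numbers of $y$, $D$ and $\psi_\calS=\omega_\calS+\sum_{h=1}^k\sigma_h$.
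\end{lemma}

\begin{proof}
Put $d=\deg Z$. By lemma \ref{lem-surface}(a),
$$0\le-(Z-dy)^2\le-Z^2-d^2y^2.$$
So $s=\sqrt{-Z^2}$ satisfies $d\le s/\sqrt{y^2}$ and $-(Z-dy)^2\le s^2$. Put $D_0=D-(\deg D)y$. The Cauchy--Schwarz inequality for classes of degree zero gives
$$D\cdot Z\le D_0\cdot(Z-dy)+d\,D_0\cdot y=O(s).$$
The same holds for $\psi_\calS$, which has positive degree. By lemma \ref{lem-surface}(b), we get $s^2\le\psi_\calS\cdot Z=O(s)$. So $s$ is bounded.
\end{proof}

\begin{lemma}\label{app-descent}
For all $R$ and $c$ there is a number $c'$ with the following property. Let $K'/K$ have degree $R$ and be totally ramified at a place $v$ with $\wt(v)>c'$. Then every horizontal prime divisor $Z$ on the stable model over $K'$ with $\deg Z\le c$ and $\psi\cdot Z\le c$ is pulled back from $K$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the image of $Z$ over $K$; we may assume that it is not one of $\sigma_1,\dots,\sigma_k$. Both $d=\deg Z_0$ and $\psi\cdot Z_0$ are at most $Rc$. By lemma \ref{lem-surface}(a),
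$$Z_0^2+\omega\cdot Z_0\le2d\,\xi\cdot Z_0-d^2\xi^2+\psi\cdot Z_0,$$
and we let $c'$ be an upper bound for the right-hand side. By lemma \ref{lem-surface}(b), $K(Z_0)$ is unramified at $v$. So it is linearly disjoint from $K'$, and the pull-back of $Z_0$ is prime.
\end{proof}

\begin{lemma}\label{app-point}
Assume that the stable model over $K$ has a section $\sigma$, and put $R=2g+2$. For every place $v$ outside a finite set there are an extension $K'/K$ of degree $R$, totally ramified at $v$, and a section $z'$ over $K'$ such that:
\begin{enumerate}
\item[(a)] For each class $D$ of degree one over $K$, we have $D\cdot z'\to\infty$ as $\wt(v)\to\infty$.
\item[(b)] If $g\ge1$ and $\wt(v)$ is large, there is a class $w$ over $K'$ with $w^2=-1$ that has degree zero on all components of fibres and is orthogonal to all classes over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\phi\in K(C)$ with polar divisor $R\sigma$. For almost all $v$, near the point of $\sigma$ over $v$, the function $1/\phi$ is a unit times $x^R$, where $x$ is a local equation of $\sigma$. Let $t\in K$ be a uniformizer at $v$, and let $z$ be the horizontal divisor $\{1/\phi=t\}$. It is prime of degree $R$, totally ramified at $v$, and meets $\sigma$ over $v$. Let $K'=K(z)$ and let $z'$ be the tautological section.

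In what follows, $O(1)$ is independent of $v$. Since $z\sim R\sigma$ on $C$, the class $z$ is numerically equal to $R\sigma+hF$ plus a bounded combination of components of the reducible fibres. Intersecting with $\sigma$ gives $h\ge\wt(v)-O(1)$. Thus $D\cdot z'=D\cdot z/R=h/R+O(1)$, which proves (a).

Similarly, $z^2=2Rh+O(1)$ and $\omega\cdot z=(2g-2)h+O(1)$. By adjunction, $z'^2=-\omega\cdot z/R+O(1)$, the error coming from the nodes. The class $w_0=z'-z/R$ has trace zero, and
$$w_0^2=z'^2-z^2/R^2=-2gh/R+O(1).$$
Its degrees on the components of fibres lie in $[-1,1]$. Subtract a vertical class of trace zero to make them vanish. This changes the square by $O(1)$, so the square is negative for large $\wt(v)$. A class of trace zero is orthogonal to all classes over $K$, and rescaling gives $w$.
\end{proof}

\end{document}
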